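# Universal exponents for the rarity of disjoint polymers in last passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planar last passage percolation with i.i.d. weights is expected to converge, in scaled coordinates, to the directed landscape. Such convergence concerns events of unit-order probability, and appears to say nothing about geodesics that start a few lattice steps apart. We prove that it nonetheless fixes their disjointness exponents. Take any weight law for which the convergence holds and whose positive part has all moments. Then $k$ disjoint geodesics of length $n$ join two windows of bounded size with probability $n^{-(k^2-1)/3+o(1)}$. We find the exponents for all window sizes between the lattice scale and $n^{2/3}$, and the exponent for late coalescence of $k$ geodesics. No rate of convergence, fluctuation estimate or exact solvability is assumed of the lattice model.

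## 1. Introduction

### 1.1 KPZ universality, and events that the scaling limit does not see

In last passage percolation (LPP), directed paths collect independent random rewards. The paths that collect most, given their endpoints, are the geodesics; following [Ham], we call them *polymers*. The Kardar–Parisi–Zhang (KPZ) prediction is that a polymer of length $n$ strays by $n^{2/3}$ and has weight fluctuations of order $n^{1/3}$. In these units, the field of weights should converge to the directed landscape [DOV].

Polymers with nearby endpoints usually merge. For Brownian LPP, Hammond [Ham] proved that $k$ polymers with endpoints within $\epsilon n^{2/3}$ are disjoint with probability at most $\epsilon^{(k^2-1)/2+o(1)}$, provided that $n$ exceeds a large power of $1/\epsilon$. He conjectured that the exponent is sharp when $n\to\infty$ before $\epsilon\to0$. This was proved for $k=2$ in [BGH], and for all $k$ by Dauvergne and Syed [DS].

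A critical exponent should belong to a whole universality class, and should govern events on the lattice itself. Setting $\epsilon=n^{-2/3}$ suggests the probability $n^{-(k^2-1)/3}$ for polymers that begin and end a bounded distance apart. Weak convergence does not apply directly to this event. Its probability tends to zero, it involves every scale between $1$ and $n$, and disjoint paths may have the same limit.

### 1.2 Principal conclusions in overview

We show that convergence to the directed landscape, with a moment condition, implies the following.

- $k$ disjoint polymers join two bounded windows with probability $n^{-(k^2-1)/3+o(1)}$.
- They join a bounded window to one of width $n^{2/3}$ with probability $n^{-k(k-1)/6+o(1)}$.
- $k$ polymers from a bounded window to a common endpoint stay disjoint for half their lifetime with probability $n^{-(k-1)(k+2)/6+o(1)}$.

Convergence is a hypothesis, and we do not prove it for any new law. It is known for exponential and geometric weights [DV], where our results are therefore unconditional. According to [KSZ], preliminary preprints of Armstrong and of Bou-Rabee, Yang and Zhang announce it for certain non-solvable models. We neither use nor verify those announcements.

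### 1.3 Connections: stars, coalescence and arm exponents

Dauvergne [D1] found the codimension $k(k-1)/2$ of geodesic $k$-stars in the directed landscape. He described a geodesic network as two stars with linear constraints on their weights, and that picture guides our proof. Busani [Bus] ruled out three non-coalescing infinite geodesics with a common direction.

For exponential LPP, Pimentel's coalescence exponent $2/3$ [Pim] was established in [BSS]. For general weights, Krishnan, Rassoul-Agha and Seppäläinen [KRS] showed that the first coalescence time of three neighbouring semi-infinite geodesics has finite mean. Our third exponent is $2/3$ for $k=2$ and $5/3$ for $k=3$.

The plan of deducing lattice exponents from a scaling limit is that of Smirnov and Werner for critical percolation [SW]. Ganguly and Hegde [GH] improved assumed tail bounds in general LPP by bootstrapping. We must start the bootstrap from weak convergence.

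### 1.4 The model and the hypotheses

The vertices are the points $(x,t)\in\mathbb Z^2$ with $x+t$ even. They carry i.i.d. real variables $\omega(x,t)$, which may have atoms. A path $\gamma$ on $[s,t]$ makes steps $\pm1$, and has weight
$$W(\gamma)=\sum_{r=s+1}^t\big(\omega(\gamma(r),r)-\mu\big),$$
where $\mu$ is a centring constant. Let $T(p;q)$ be the largest weight of a path from $p$ to $q$. A polymer is any path attaining it. Rounding points to vertices, set
$$\mathcal L_\ell(x,s;y,t)=b^{-1}\ell^{-1/3}\,T\big(a\ell^{2/3}x,\ell s;\,a\ell^{2/3}y,\ell t\big).$$
We assume the following throughout.

**(KPZ)** For some $\mu\in\mathbb R$ and $a,b>0$, $\mathcal L_\ell$ converges in law as $\ell\to\infty$ to the directed landscape $\mathcal L$, uniformly on compact subsets of $\{s<t\}$.

**(Mom)** $\mathbb E[(\omega\vee0)^p]<\infty$ for every $p$.

### 1.5 Main results

Let $\mathsf{Disj}_k(n;u,v)$ be the event that $k$ vertex-disjoint polymers run from $[-u,u]\times\{0\}$ to $[-v,v]\times\{n\}$.

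**Theorem 1.1.** *For $k\ge2$ and $\delta>0$ there is $C$ such that the following holds. Let $n\ge C$ and $4k\le v\le u\le n^{2/3}$, and put $\epsilon_u=un^{-2/3}$ and $\epsilon_v=vn^{-2/3}$. Then*
$$C^{-1}\epsilon_v^{\delta}\ \le\ \frac{\mathbb P\big(\mathsf{Disj}_k(n;u,v)\big)}{\epsilon_u^{(k-1)(k+2)/4}\,\epsilon_v^{k(k-1)/4}}\ \le\ C\epsilon_v^{-\delta}.$$

When $u=v$, the probability is $\epsilon_u^{(k^2-1)/2+o(1)}$, uniformly down to the lattice scale.

Let $\mathsf{Late}_k(n;u)$ be the event that there are $k$ polymers from $[-u,u]\times\{0\}$ to the vertex at $(0,n)$, after rounding, that are disjoint during $[0,n/2]$.

**Theorem 1.2.** *In the same setting,*
$$C^{-1}\epsilon_u^{(k-1)(k+2)/4+\delta}\le\mathbb P\big(\mathsf{Late}_k(n;u)\big)\le C\epsilon_u^{(k-1)(k+2)/4-\delta}.$$

The proofs need a form of the two-thirds power law that survives conditioning on polynomially rare events. Define $J$ by $8^J\le n/2<8^{J+1}$.

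**Theorem 1.3.** *For every $\kappa>0$ there is $R$ such that the following holds for all $n$ and $0\le j_1\le J$. Let $\mathcal N$ count the $j\in[j_1,J]$ for which some polymer $\gamma$ from $[-4^{j_1},4^{j_1}]\times\{0\}$ to $[-n^{2/3},n^{2/3}]\times\{n\}$ has $|\gamma(8^j)|>R4^j$. Then $\mathbb Ee^{\kappa\mathcal N}\le2^{J-j_1+1}$.*

## 2. A road map

Put $N=k(k-1)/2$. Near each endpoint, cut time into blocks across which the weight scale changes by a fixed small factor $\eta$. Keeping $k$ polymers disjoint across a block costs $\eta^N$. Their total weights must also nearly agree, since each could switch to the route of another. Refining this tie by a factor $\eta$ costs $\eta^{k-1}$, and this is paid at one end only.

Section 4 proves these one-block estimates in the directed landscape, uniformly in the data supplied by larger scales. Sections 5 and 6 iterate them on the lattice. Since $\eta$ is fixed, no rate of convergence is needed. Section 7 does not use Sections 4–6. It proves Theorem 1.3 and the next lemma.

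**Lemma 2.1.** *As $\ell\to\infty$, the variables $\sup_{x,y}\big(\mathcal L_\ell(x,0;y,1)+2|x-y|-|x|\big)$ are tight.*

**Conventions.** We divide distances by $a$ and weights by $b$, which changes only constants. Working *in units $\ell$* means dividing times, distances and weights by $\ell$, $\ell^{2/3}$ and $\ell^{1/3}$. Rounding is suppressed. A path has displacement $\Delta x$ and duration $\Delta t$. A family of events is *negligible* if its probability decays faster than every power of the relevant parameter.

Our lattice arguments also apply with time reversed. Indeed, (KPZ) is preserved, and nothing depends on which end of a path is omitted from its weight.

## 3. Key inputs

Write $\mathcal S(x,y)=\mathcal L(x,0;y,1)$. Brownian motions have variance two.

**(I1) The landscape** [DOV]. $\mathcal L$ is continuous, obeys the metric composition law, and is independent on disjoint time strips. Its law is invariant under KPZ scaling, translation, shear, reflection and time reversal. For a random $\mathfrak C$ with a stretched exponential tail, and all $q=(x,s;y,t)$,
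$$\Big|\mathcal L(q)+\tfrac{(x-y)^2}{t-s}\Big|\le\mathfrak C\,(t-s)^{1/3}\log^{4/3}\!\Big(\tfrac{2(|q|+2)}{t-s}\Big)\log^{2/3}(|q|+2).$$

**(I2) Geodesics** [DOV, D1]. Almost surely, the geodesics between any two points form a non-empty compact set, which is a singleton for rational endpoints. Any segment in the interior of a geodesic is the only geodesic between its own endpoints. Such a segment also lies in a geodesic with rational endpoints.

**(I3) Several paths** [DZ]. For weakly increasing $\mathbf x,\mathbf y\in\mathbb R^k$, let $\mathcal L(\mathbf x,s;\mathbf y,t)$ be the greatest total weight of $k$ paths that are disjoint on $(s,t)$. This extension retains the composition law and the symmetries. On compact sets, the supremum norm of $\mathcal S(\mathbf x,\mathbf y)$ and its Hölder norms of order below $1/2$ have all moments.

The relations $\sum_{l\le i}A_l(y)=\mathcal S(0^i,y^i)$ define a parabolic Airy line ensemble $A_1>A_2>\cdots$. Write $\Gamma_l=A_l-A_{l+1}$. The expression for $\mathcal S(0^k,\mathbf y)$ as a last passage value in $A$ reads
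$$\sum_iA_1(y_i)-\mathcal S(0^k,\mathbf y)=\min\sum_{1\le l<i\le k}\Gamma_l(t_{i,l}).\tag{3.1}$$
The minimum is over times $t_{i,l}\ge y_1$ with $t_{i,0}=y_i$, $t_{i,l}\le t_{i,l-1}$ and $t_{i,l-1}\le t_{i+1,l}$.

**(I4) Brownian comparison.** Given the rest of the ensemble, $A_1,\dots,A_k$ on an interval are independent Brownian bridges conditioned to avoid each other and $A_{k+1}$ [CH]. Moreover, their law on any fixed interval is at most a constant times a mixture of laws of independent, unconditioned bridges [D2, Theorem 1.8].

**(I5) The down-the-middle isometry** [DS, Theorem 1.1 and its extension to several paths]. Let $A^+=A$ on $[0,\infty)$, and let $\sum_{l\le i}A_l^+(-x)=\mathcal S(x^i,0^i)$ for $x\ge0$. Then $A^+$ is a parabolic Airy line ensemble, and for $x,y\ge0$,
$$\mathcal S(x,y)=\max_{m\ge1}\big[\phi_m(x)+A_m(0)+\psi_m(y)\big].\tag{3.2}$$
Here $\psi_m(y)=\max\sum_{l\le m}(A_l(t_{l-1})-A_l(t_l))$, over $0=t_m\le\dots\le t_0=y$. The function $\phi_m$ is defined in the same way from $A^+(-\,\cdot)$. Equivalently,
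$$\mathcal S(x,y)-A_1(y)=\max_m\big[\phi_m(x)-d_m(y)\big],\qquad d_m(y)=\min_{0\le t_{m-1}\le\dots\le t_1\le y}\sum_{l<m}\Gamma_l(t_l).\tag{3.3}$$

**(I6) Volume polynomials** [PS]. For a polynomial $f$ on $\mathbb R^k$, let
$$\mathcal I_jf(x)=\int_0^{x_j-x_{j+1}}f\big(x-s(e_j-e_{j+1})\big)\,ds.$$
Let $(j_1,\dots,j_N)$ be a reduced word for the longest permutation of $k$ letters. Then each $H_r=\mathcal I_{j_r}\cdots\mathcal I_{j_1}1$ is a polynomial in the gaps $x_j-x_{j+1}$ with non-negative coefficients. Further, $H_N$ is a positive multiple of $V(x)=\prod_{i<j}(x_i-x_j)$.

## 4. One block in the directed landscape

### 4.1 The cost of disjointness

**Proposition 4.1.** *Let $R,\delta>0$. With probability at least $1-C\eta^{N-\delta}$, there are no $\mathbf x\in[-\eta^2,\eta^2]^k$ and $\mathbf y\in[-R,R]^k$ with $\mathcal S(\mathbf x,\mathbf y)=\sum_i\mathcal S(x_i,y_i)$.*

By (3.1), such a pair forces $N$ near-touches of ensemble curves. These may cluster in time, and we handle all clusters with one martingale argument.

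For a word $(i_1,\dots,i_m)$, a process $X$ in $\mathbb R^k$ and $\theta\le1$, let $\tau_0$ be the initial time and put
$$\tau_r=\inf\{t\ge\tau_{r-1}:X_{i_r}(t)-X_{i_r+1}(t)\le\theta\}.$$
Let $\sigma$ be the exit time from the chamber $\{x_1>\dots>x_k\}$.

**Lemma 4.2.** *If the word is reduced and $X$ is Brownian motion from a point $x$ of the chamber, then $\mathbb P(\sigma>\tau_m+1)\le C\theta^m(1+|x|)^N$.*

*Proof.* Extend the word on the left to a reduced word for the longest permutation, and put $G_r=H_{N-m+r}$. In the coordinate $z=x_j-x_{j+1}$, the operator $\mathcal I_j$ is $f\mapsto\frac12\int_{-z}^zf$. It commutes with the Laplacian, so each $G_r$ is harmonic.

Let $\mathbf e$ be a vector whose gaps all equal one, and put $a_r=(2^{m-r}-1)\theta$. Suppose that $y$ is in the chamber and that its $i_r$-th gap is at most $\theta$. The integral defining $G_r(y+a_r\mathbf e)$ has length at most $a_r+\theta$. Along it, no gap grows in absolute value by more than that amount. Since the coefficients are non-negative,
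$$G_r(y+a_r\mathbf e)\le2^m\theta\,G_{r-1}(y+a_{r-1}\mathbf e).$$
Apply this at time $\tau_r$, and use the non-negative martingale $G_{r-1}(X(t\wedge\sigma)+a_{r-1}\mathbf e)$ to return to time $\tau_{r-1}$. Doing so for $r=m,\dots,1$ gives
$$\mathbb E[V(X(\tau_m));\tau_m<\sigma]\le C\theta^m(1+|x|)^N.$$
By the Karlin–McGregor formula, $\mathbb P_y(\sigma>1)$ is the antisymmetrization of a function of $y$ with bounded derivatives of all orders. It is therefore at most $CV(y)$. The strong Markov property completes the proof. ∎

*Proof of Proposition 4.1.* Put $\theta=\eta^{1-\delta}$ and $D=\eta^{-\delta}$. By (I3), outside a negligible event, $A_1,\dots,A_k$ are bounded by $D$ on $[-R-2,R+2]$, and any pair as in the statement makes (3.1) at most $\theta$.

Attach the letter $l$ to the time $t_{i,l}$. The word $(1)(2\,1)\cdots(k-1\ \cdots\ 1)$ is reduced. The constraints in (3.1) put any two letters that differ by at most one in the same order as in this word. Sorting by time thus only exchanges commuting letters. We obtain a reduced word of length $N$ for which $\tau_N\le R$, where $\tau_0=-R$.

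Fix this word. By (I4), we may replace the curves by independent bridges on $[-R-2,R+2]$ with fixed endpoints, retaining in the event that they are ordered and bounded by $D$. Until time $R+1$ their drifts are then at most $2D$.

Split the word into runs, starting a new run whenever $\tau_{r+1}-\tau_r>D^{-2}$. Fix one of the boundedly many splittings. A run of $m$ letters is a reduced word. From its first time $\tau_r$, the curves must complete it and stay ordered for a further time $D^{-2}$. This takes time at most $mD^{-2}$ and finishes before the next run.

Over such a period the Girsanov density has bounded moments of each order. Hölder's inequality, Brownian scaling and Lemma 4.2 bound the conditional probability of the run by $C\big((\theta D)^mD^{2N}\big)^{1-\delta}$. The product over runs is $C\eta^{N-O(\delta)}$. ∎

### 4.2 The cost of a tie

Call geodesics $\pi_1\le\dots\le\pi_k$ on $[s,t]$ *nearly disjoint* if each consecutive pair meets at most once in $(s,t)$. Composition at the meeting times shows that their endpoints satisfy
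$$\mathcal L(\mathbf x,s;\mathbf y,t)=\sum_i\mathcal L(x_i,s;y_i,t).\tag{4.1}$$

**Proposition 4.3.** *Let $R,p>0$. There are a constant $C$ and an event $\mathsf{Reg}$ of probability at least $1-p$, determined by $\mathcal L$ on $[1,8]$, with the following property. Let $f,g:[-R,R]\to[-\infty,\infty)$ have finite suprema. The probability that $\mathsf{Reg}$ occurs, and that the endpoints of each of $k$ nearly disjoint geodesics come within $\theta$ of maximizing*
$$f(x)+\mathcal L(x,1;y,8)+g(y),$$
*is at most $C\theta^{k-1}$.*

*Proof.* Fix $k$ disjoint closed intervals in $(1,8)$. The geodesics are disjoint throughout one of them, say $[s,t]$. It suffices to treat each interval separately. Include in $\mathsf{Reg}$ that all geodesics under consideration stay in $[-R',R']$.

After scaling and translation, (3.2) represents $\mathcal L(\cdot,s;\cdot,t)$ on $[-R',R']^2$ as $\max_m[\phi_m(x)+c_m+\psi_m(y)]$. Path crossing shows that $\phi_{m+1}-\phi_m$ and $\psi_{m+1}-\psi_m$ are non-decreasing. So if an index at most $m_0$ is optimal at $(R',R')$, the same holds on the whole square. Include this event in $\mathsf{Reg}$.

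By (I4), $c=(c_m)_{m\le m_0}$ has a conditional Lebesgue density $\varphi$ given $(\phi_m,\psi_m)_{m\le m_0}$. Include $|c|\le D$ and $\varphi(c)\le D$ in $\mathsf{Reg}$. Large choices of $R'$, $m_0$ and $D$ give $\mathbb P(\mathsf{Reg})\ge1-p$.

Two of our segments on $[s,t]$, from $x$ to $y$ and from $x'$ to $y'$, cannot share an optimal index. If they did, the geodesics from $x$ to $y'$ and from $x'$ to $y$ would have at least the same total weight. Switching these where they cross would give intersecting geodesics from $x$ to $y$ and from $x'$ to $y'$. This contradicts the uniqueness in (I2).

Let $\tilde f$ and $\tilde g$ be the evolutions of $f$ forward to time $s$ and of $g$ backward to time $t$. They are independent of the strip $[s,t]$. We have shown that $k$ of the numbers
$$c_m+\sup_{[-R',R']}(\tilde f+\phi_m)+\sup_{[-R',R']}(\psi_m+\tilde g),\qquad m\le m_0,$$
lie within $\theta$ of one another. The vectors $c$ with $|c|\le D$ for which this holds have volume at most $C\theta^{k-1}$. ∎

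### 4.3 Building a block

The lower bound needs an event that reproduces at a smaller scale the conditions it requires at a larger one. The *gates* are $I_i=[i-\frac14,i+\frac14]$ for $1\le i\le k$, and $I$ is their union. A function $f$ is *$Z$-tame* if $f(y)\le Z+|y|$ everywhere and $f\ge-Z$ on $I$.

Consider these conditions on a kernel $\mathsf K$.

- **(B1)** $|\mathsf K(\eta^2x,y)-\mathsf K(0,y)-20\eta\min(i,j)|\le\eta$ for $x\in I_i$ and $y\in I_j$.
- **(B2)** $\mathsf K(\eta^2x,y)\le\mathsf K(0,y)+\eta(Z_0+|x|)$ for $x\in\mathbb R$ and $y\in I$.
- **(B3)** $\mathsf K(\eta^2x,y)\le\sup_I\mathsf K(0,\cdot)-(2Z+1)-|y|+\eta|x|$ for $x\in\mathbb R$ and $y\notin I$.
- **(B4)** $|\mathsf K(0,\cdot)|\le H$ on $I$.
- **(B5)** For some $\lambda$, $\ |\sup_{I_j}(\mathsf K(0,\cdot)+g)+10j\eta-\lambda|\le\zeta$ for all $j$.

They hold *with room* if they hold with the right-hand sides of (B1) and (B5) halved, and with $Z_0-1$, $2Z+2$ and $H-1$ in place of $Z_0$, $2Z+1$ and $H$.

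**Proposition 4.4.** *There is $Z_0\ge20k$, depending only on $k$, such that each $Z\ge Z_0$ admits $H,c>0$ with the following property. If $\eta\le c$, $\zeta\in\{\eta,1\}$ and $g$ is $Z$-tame, then $\mathcal S$ satisfies (B1)–(B5) with room with probability at least $c\eta^N\zeta^{k-1}$.*

*Proof.* **Step 1: two representations.** Put $y_0=k+1$. Formula (3.3) describes only one quadrant, so we also apply it to
$$\mathcal S^-(x,y)=\mathcal S(-x,y_0-y)+y_0^2+2y_0(x-y),$$
which has the law of $\mathcal S$. Its ensemble in (I5) satisfies $A^-_i(y)=A_i(y_0-y)+y_0^2-2y_0y$ for $y\ge0$.

Let $\mathcal F^\pm$ be generated by $A^\pm$ off $\{1,\dots,k\}\times(0,y_0)$. Both contain the σ-field $\mathcal G$ of boundary data, namely $A_i(0)$ and $A_i(y_0)$ for $i\le k$, and $A_{k+1}$ on $[0,y_0]$. By (I4), the top $k$ curves on $[0,y_0]$ have the same conditional law given $\mathcal F^+$, $\mathcal F^-$ or $\mathcal G$.

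**Step 2: conditions outside the resampled region.** Consider the event that, for each $m\le k$, the function $x\mapsto\eta^{-1}(A^+_m(-\eta^2x)-A_m(0))$ is within $1/(8k)$ of the following profile on $[0,y_0]$. The profile starts at zero, rises linearly by $20m$ on $[m-\frac34,m-\frac14]$, and is otherwise constant. By (I4), the probability tends as $\eta\to0$ to the corresponding Brownian probability $p_0>0$. A last passage path can collect only one rise, so on this event
$$|\phi_j(\eta^2x)-20\eta\min(i,j)|\le\eta/4\qquad(x\in I_i,\ j\le k).\tag{4.2}$$

Put $p=p_0/20$. By absolute continuity and Brownian scaling, we may choose $Z_0$ so that, with probability at least $1-p$ for every $\eta$,
$$\phi_k(\eta^2x)\le\eta(Z_0-1+x)\qquad(0\le x\le\eta^{-2}).\tag{4.3}$$
Choose $H_0$ so that, with probability at least $1-p$, we have $A_{k+1}>-H_0$ on $[0,y_0]$ and, for all $y$,
$$A_1(y)\le H_0-2|y|.\tag{4.4}$$

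To control the deep curves, define the $\mathcal F^+$-measurable function
$$\xi(x)=\sup_{m>k}\Big[\phi_m(x)-\min_{0\le t_{m-1}\le\dots\le t_{k+1}\le y_0}\sum_{l=k+1}^{m-1}\Gamma_l(t_l)\Big].$$
By (3.3) at $y=y_0+1$ and continuity of $\mathcal S$,
$$\limsup_{x\downarrow0}\xi(x)\le(A_1-A_{k+1})(y_0+1).$$
The left side is determined by $A^+$ on $(-\infty,y_0]$. Given this, the right side is below any positive number with positive probability. So the left side is at most zero. Hence, for each fixed $\rho>0$, with probability tending to one,
$$\xi(x)\le\rho/4\quad\text{and}\quad|\phi_m(x)|\le\rho/4\qquad(0\le x\le\eta^{1/2},\ m\le k).\tag{4.5}$$

Let $G^+\in\mathcal F^+$ be the event that (4.2), (4.3) and (4.5) hold, and that (4.4) holds for $y\ge y_0$. Let $G^-\in\mathcal F^-$ be the event that (4.3) and (4.5) hold for $A^-$, and that (4.4) holds for $y\le0$. For small $\eta$, $\mathbb P(G^+)\ge p_0-3p$ and $\mathbb P(G^-)\ge1-3p$.

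**Step 3: the rare event.** Choose disjoint closed intervals $U_{i,i-1}<\dots<U_{i,1}$ in $(i-\frac34,i-\frac14)$, for $2\le i\le k$. Put $H_1=H_0+3y_0+3Z+5$ and $H=H_1+Z+3$. Let $E$ be the event that:

1. $\min_{U_{i,l}}\Gamma_l<\eta/(4k)$ for all $l<i\le k$;
2. $\Gamma_l\ge\rho$ on $[0,y_0]\setminus\bigcup_iU_{i,l}$ for all $l\le k$;
3. $A_1\le H_0+1$ on $[0,y_0]\setminus I$;
4. (B4) and (B5) hold with room, for some $\lambda\in[H_1,H_1+1]$.

Fix boundary data bounded by $H_0$. Choose continuous functions $H_0\ge f_1\ge\dots\ge f_k>A_{k+1}$ with the given endpoints, such that $f_l=f_{l+1}$ exactly at the midpoints of the $U_{i,l}$.

Take smooth $[0,1]$-valued bumps with disjoint supports. For each $(i,l)$ there is one on curve $l$, equal to one on $U_{i,l}$. For each $j$ there is one on curve $1$, supported in $I_j$ and equal to one at $j$. Write $k$ free bridges as a linear combination of these bumps, with non-degenerate Gaussian coefficients, plus an independent remainder. For any $\kappa>0$, with positive probability, some bounded choice of coefficients puts the bridges within $\kappa$ of $(f_l)$. Fix such a remainder, with $\kappa$ small.

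Changing the coefficient of bump $(i,l)$ by at most $3\kappa$ puts the minimum gap on $U_{i,l}$ in $(0,\eta/4k)$. An interval of coefficients of length $\eta/(4k)$ does this. The curves are then ordered, and conditions 2 and 3 hold for small $\rho$.

Next increase the coefficient of bump $j$. The quantity $\sup_{I_j}(A_1+g)$ is a $1$-Lipschitz function of this coefficient. It moves from below $H_1-2$ to above $H_1+2$ within a bounded range. So each $\lambda\in[H_1,H_1+1]$ gives a set of these $k$ coefficients, of volume at least $(\zeta/2)^k$, on which condition 4 holds. Values of $\lambda$ at spacing $2\zeta$ give disjoint sets.

Thus free bridges realize $E$, and are ordered, with probability at least a constant times $\eta^N\zeta^{k-1}$. Conditioning on order only raises this probability. The constant depends on the boundary data, but not on $g$, $\zeta$ or small $\eta$. For small $\rho$ there is therefore $\mathcal B\in\mathcal G$, with $\mathbb P(\mathcal B)\ge1-2p$, on which $\mathbb P(E\mid\mathcal G)\ge\rho\eta^N\zeta^{k-1}$ whenever $\eta\le\rho$.

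Using an independent uniform variable, thin $E$ to an event $E'$ with
$$\mathbb P(E'\mid\mathcal F^\pm)=\rho\eta^N\zeta^{k-1}\mathbf 1_{\mathcal B}.$$
Then
$$\mathbb P(E'\cap G^+\cap G^-)\ge\mathbb P(E'\cap G^+)-\mathbb P(E'\setminus G^-)\ge(p_0-8p)\rho\,\eta^N\zeta^{k-1}.$$

**Step 4: verification.** By (I1), (I3) and the stationarity of $\mathcal S(x,y)+(x-y)^2$, the following hold for all $y$ outside a negligible event:
$$\mathcal S(x',y)\le A_1(y)+1+|y|\qquad(|x'|\le\eta^{1/2}),\tag{4.6}$$
$$\mathcal S(x',y)\le\eta^{-1/4}+3|x'|-|y|\qquad(x'\in\mathbb R).\tag{4.7}$$
Work on the intersection of these with $E'\cap G^+\cap G^-$, and put $x'=\eta^2x$.

If $|x'|\ge\eta^{1/2}$, then (4.7) gives (B2) and (B3). Otherwise (B3) follows from (4.6), (4.4), condition 3 and the bound $\sup_IA_1\ge H_1-Z-y_0-1$.

Let $0\le x'\le\eta^{1/2}$ and $y\in I$. Since $\Gamma_k\ge\rho$, (4.5) excludes the indices $m>k$ from (3.3). As $\phi_m$ increases with $m$, we get $\mathcal S(x',y)-A_1(y)\le\phi_k(x')$. The same argument for $\mathcal S^-$ gives $\mathcal S(-x',y)-A_1(y)\le\phi^-_k(x')$. With (4.3), this proves (B2).

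Finally let $y\in I_j$. Condition 1 gives $d_j(y)\le\eta/4$, and condition 2 gives $d_m(y)\ge\rho$ for $m>j$. Hence (3.3) lies in $\phi_j(x')+[-\eta/4,0]$, and (4.2) gives (B1). ∎

## 5. Rarity of disjoint polymers: the upper bounds

### 5.1 Disjointness survives the limit

The next proof combines two known ideas. Paths in thin tubes have low weight [BHS], and Harris's inequality applies after conditioning on a geodesic [DEP].

**Lemma 5.1.** *Fix rational $s<t$ and $R,r>0$. Couple so that $\mathcal L_\ell\to\mathcal L$ almost surely along a sequence $\ell\to\infty$, and use units $\ell$. With probability tending to one, any $k$ disjoint polymers on $[s,t]$ with endpoints in $[-R,R]$ have their endpoints within $r$ of those of $k$ nearly disjoint geodesics.*

*Proof.* We use two families of assertions. Each assertion holds with probability arbitrarily close to one for large $\ell$, once its constants are chosen.

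(a) *Polymers with a given rational lifetime, and endpoints in a given bounded set, lie in a bounded set at a given rational time.* Their weights are bounded below by (KPZ). So this follows from Lemma 2.1, applied from each end.

(b) *Let $\beta_\ell$ be the leftmost polymer between given rational points. Fix a rational interval $U$ within its lifetime, and $B\in\mathbb N$. There are $M$ and $r'>0$ such that no path on $U$ avoids $\beta_\ell$, has weight at least $-B$, and is within $r'$ of $\beta_\ell$ at the $M+1$ times dividing $U$ equally.*

To prove (b), condition on $\beta_\ell=\beta$ and on the variables along $\beta$. This conditioning is decreasing in the other variables, while the existence of the path is increasing in them. By Harris's inequality, it suffices to bound the unconditioned probability for a deterministic $\beta$, whose $M+1$ positions are bounded by (a).

Let $\ell\to\infty$ and then $r'\to0$. Uniformly in these positions, the weight is bounded by a sum of $M$ independent landscape values. Each is stochastically at most $(|U|/M)^{1/3}$ times a Tracy–Widom GUE variable. That variable has negative mean, so a large $M$ gives (b).

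Suppose now that the lemma fails with probability at least $p$ for infinitely many $\ell$. Enumerate the assertions, and choose constants so that the $i$-th fails with probability at most $p2^{-i-1}$ for large $\ell$. By Fatou's lemma, there are an outcome satisfying (I2) and a subsequence along which the conclusion fails while each assertion eventually holds.

By (a), we may suppose that the $k$ offending polymers converge at all rational times. The landscape is additive along each limit. By compactness of the set of geodesics, the limits are therefore restrictions of geodesics $\pi_1\le\dots\le\pi_k$.

Some consecutive pair meets twice in $(s,t)$. By (I2), the two coincide on a rational interval $U$ with a geodesic $\beta$ having rational endpoints. By uniqueness, $\beta_\ell\to\beta$ at rational times.

By (b), the left polymer of the pair meets $\beta_\ell$ in both the first and last thirds of $U$. Being leftmost, $\beta_\ell$ lies weakly to its left during the middle third. The right polymer then avoids $\beta_\ell$ during the middle third, contrary to (b). ∎

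Define the windows $\mathsf V_j=[-R4^j,R4^j]\times\{8^j\}$.

**Corollary 5.2.** *Given $R,p,\delta>0$, there are $Z$ and $C$ such that the following hold for each $m\ge2$ and all sufficiently large $j$.*

1. *The probability that $k$ disjoint polymers join $\mathsf V_{j+1}$ to $\mathsf V_{j+m}$ is at most $C2^{-(N-\delta)m}$.*
2. *There is an event $\mathsf{Reg}_j$ of probability at least $1-p$, determined by the strip $[8^j,8^{j+1}]$ and independent auxiliary randomness, on which $|T|\le Z2^j$ throughout $\mathsf V_j\times\mathsf V_{j+1}$. For any $f$ and $g$ on these windows, the following event has probability at most $C2^{-(k-1)m}$: $\mathsf{Reg}_j$ occurs, and each of $k$ disjoint polymers between the windows comes within $4Z2^{j-m}$ of maximizing $f+T+g$.*

*Proof.* Part 1 follows from Lemma 5.1, (4.1) and Proposition 4.1.

For part 2, couple the strip to a landscape in units $8^j$. Intersect the weight bound with $\mathsf{Reg}$ from Proposition 4.3, for a slightly larger window, and with the event of Lemma 5.1. Also require that $\mathcal L_\ell-\mathcal L$, and the oscillation of $\mathcal L$ over distance $r$, are at most $2^{-m}$ on the windows. Now apply Proposition 4.3 to the maxima of $f$ and $g$ over $r$-neighbourhoods. ∎

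### 5.2 Proof of the upper bounds in Theorems 1.1 and 1.2

Let $j_u$ and $j_v$ be minimal with $4^{j_u}\ge u$ and $4^{j_v}\ge v$. Put $L=J-j_v$ and $L'=(J-j_u)\vee0$. We may suppose that $L$ is large, and must prove the bound
$$C\,2^{-NL-(N+k-1)L'+O(\delta)L}.\tag{5.1}$$

Call a level $j\in[j_u,J)$ *good at the start* if $\mathsf{Reg}_j$ occurs and all polymers between the two given windows pass through $\mathsf V_j$ and $\mathsf V_{j+1}$. Define levels $j\in[j_v,J)$ that are *good at the end* by measuring time backward from $n$. Levels too small for Corollary 5.2 are bad.

Choose $R$ large and $p$ small. Theorem 1.3 and independence of the $\mathsf{Reg}_j$ show that, outside an event of probability $C2^{-k^2L}$, each end has at most $4\delta L$ bad levels. Then choose $m\ge1/\delta$ so that the constant in Corollary 5.2 satisfies $C^2\le2^{\delta m}$.

There is a good level $j'\le j_v+4\delta L$ at the end. At each end, some residue class modulo $m$ contains at most $4\delta L/m$ bad levels. Select the blocks $(j,j+m)$ in that class for which $j\ge j'$ and both $j$ and $j+m$ are good. There are at least $(L'-12\delta L)/m-2$ at the start and $(L-12\delta L)/m-2$ at the end. The number of possible selections is at most $C2^{O(\delta)L}$, so we may fix one.

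Each selected block realizes the event in Corollary 5.2(1). A selected block $(j,j+m)$ at the start also forces a tie. Let $\mathcal M$ be the maximum of $T$ between $\mathsf V_{j+1}$ and the window at time $n-8^{j'+1}$. Any of our polymers can be rerouted along the maximizing path, using the regular strips $j$ and $j'$ to join and leave it. So its own weight between these windows is at least
$$\mathcal M-2Z2^j-2Z2^{j'}\ge\mathcal M-4Z2^j.$$

This is the event of Corollary 5.2(2) for strip $j+m$. There $f$ is the best weight from $\mathsf V_{j+1}$, and $g$ is the best weight to the window at time $n-8^{j'+1}$. Both are independent of that strip.

The two events for this block depend only on times after $8^{j+1}$. Given everything after time $8^{j+m+1}$, their joint probability is at most $2^{-(N+k-1-2\delta)m}$. The blocks at the end are independent, and each costs at most $2^{-(N-2\delta)m}$. Conditioning successively from late times to early ones gives (5.1).

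For Theorem 1.2, use only the levels at the start, with $L=L'$. Let $\mathcal M$ be the best weight from $\mathsf V_{j+1}$ to the common endpoint. ∎

## 6. Constructing disjoint polymers: the lower bounds

### 6.1 Lattice blocks

Fix a small $\eta_0$. For large $\ell$, the lattice kernel $\mathsf K=\mathcal L_\ell(\cdot,0;\cdot,1)$ satisfies (B1)–(B5) with probability at least $\frac c2\eta^N\zeta^{k-1}$, uniformly in $\eta\in[\eta_0^2,\eta_0]$ and in tame $g$.

Indeed, with probability arbitrarily close to one, Lemma 2.1 gives $\mathsf K(x',y)\le C+3|x'|-|y|$. With (B4), this implies (B2) and (B3) outside a compact set. On that set, use a coupling in which $\mathsf K$ is uniformly close to $\mathcal S$, and the room in Proposition 4.4.

Say that $f$ has *type $i$* if it is $Z_0$-tame and within $1$ of $20\min(i,j)$ on each $I_j$. Let $g_0$ equal $10j$ on $I_j$ and $-\infty$ off $I$.

**Lemma 6.1.** *Let $\mathsf K$ satisfy (B1)–(B5), with $\eta$ small. For $Z$-tame $f$, put*
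$$f'(x)=\eta^{-1}\Big(\max_y\big[\mathsf K(\eta^2x,y)+f(y)\big]-\max_I\big[\mathsf K(0,\cdot)+f\big]\Big).$$

1. *$f'$ is $Z_0$-tame. For $x\in I$, every maximizing $y$ lies in $I$.*
2. *If $\zeta=\eta$ and $f=g$, then for $x\in I_i$ every maximizing $y$ lies in $I_i$.*
3. *If $\zeta=1$, $g=g_0$ and $f$ has type $i$, then $f'$ has type $i$.*

*Proof.* By (B3), points $y\notin I$ contribute at most $|x|-1/\eta$ to $f'(x)$. Part 1 now follows from (B1) and (B2).

Note that $20\min(i,j)-10j=10i-10|i-j|$. In part 2, the maximum over $I_j$ is $\lambda+\eta(10i-10|i-j|)$, up to an error of $2\eta$. So gate $i$ wins. In part 3, for $x\in I$, the maxima over $I_j$ in both terms defining $f'$ are $\lambda+10i-10|i-j|$, up to $2+O(\eta)$. Gate $i$ wins in both, and (B1) gives the claim. ∎

### 6.2 Proof of the lower bounds in Theorems 1.1 and 1.2

Let $H$ correspond to $Z=Z_0$ in Proposition 4.4, and put $Z_1=H+Z_0$. Take $\eta_0$ small, with $\eta_0^\delta\le c/2$ for both $Z=Z_0$ and $Z=Z_1$. Then take $w_0$ large.

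**The strips.** Define $\varrho_v$ by $\varrho_v^2=\max(w_0,c_1v)(n/3)^{-2/3}$, with $c_1$ small. For large $n$ we can write $\varrho_v=\eta^B$, with $B\in\mathbb N$ and $\eta\in[\eta_0^2,\eta_0]$. Starting at a central time $t_*$, lay strips forward with durations $\ell,\eta^3\ell,\dots,\eta^{3(B-1)}\ell$.

Each strip is read in its own units, with $y$ at the boundary nearer $t_*$. Thus its $x$-gates are the $y$-gates of the next strip. If $c_1v\ge w_0$, the last gates lie in $[-v,v]$. Otherwise, append the strip of Lemma A.1, which links them to $k$ points of $[-4k,4k]$.

Do the same backward from $t_*$, with $u$ in place of $v$. Choose $t_*$ and $\ell\in[n/3,n/2]$ so that the strips fill $[0,n]$.

**After time $t_*$.** Require (B1)–(B5) in each block, with $Z=Z_0$, $\zeta=1$ and $g=g_0$. In an appended strip, require Lemma A.1(2). This has probability at least $c'\varrho_v^{N+\delta}$.

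Let $\mathsf K$ be the first kernel, and let $z\in I_i$ be a point at time $t_*$. By (B1) and (B2), the function $x\mapsto\eta^{-1}(\mathsf K(\eta^2x,z)-\mathsf K(0,z))$ has type $i$. Lemma 6.1(3) propagates the type. So there are terminal vertices $q_1,\dots,q_k$ and constants $b_j$ such that
$$j\mapsto T(z,t_*;q_j)-b_j\quad\text{is uniquely maximized at } j=i,\text{ for all }z\in I_i.\tag{6.1}$$
Indeed, take $q_j$ in the $j$-th of the last gates and $b_j=10j$ in the last units. If a strip was appended, take its $k$ points and $b_j=0$.

Put $g(z)=\max_j[T(z,t_*;q_j)-b_j]$, in units $\ell$. We check that $g$ is tame after centring. Define $h$ in the same way at the end of the first strip, so that $g(z)=\max_x[\mathsf K(\eta^2x,z)+h(x)]$.

If $f$ is $Z_0$-tame, then Lemma 6.1(1) and Lemma A.1(2), applied along the remaining strips, show that $\eta f+h$ is maximized in $I$. Its maximum is therefore within $1$ of $\max_Ih$. For $z\in I$, this and (B4) give $|g(z)-\max_Ih|\le H+1$. For $z\notin I$, (B3) gives $\mathsf K(\eta^2x,z)\le H+\eta|x|$, whence $g(z)\le\max_Ih+H+1$. So $g-\max_Ih$ is $Z_1$-tame.

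**Before time $t_*$.** Reveal these strips backward in time. In each block require (B1)–(B5) with $Z=Z_1$, $\zeta=\eta$ and the current tame function. Lemma 6.1(1) supplies the next tame function. In an appended strip, require Lemma A.1(1). The conditional probability of all this is at least $c'\varrho_u^{N+k-1+\delta}$.

By Lemma 6.1(2), there are vertices $p_1,\dots,p_k$ in the initial window such that every optimal path from $p_i$, with terminal reward $g$, ends in $I_i$. By (6.1), $j\mapsto T(p_i;q_j)-b_j$ is uniquely maximized at $j=i$. Hence
$$T(p_i;q_i)+T(p_j;q_j)>T(p_i;q_j)+T(p_j;q_i)\qquad(i\ne j).$$
If the polymers from $p_i$ to $q_i$ and from $p_j$ to $q_j$ met, switching them would violate this inequality. Since $\varrho_u^2\asymp\epsilon_u$ and $\varrho_v^2\asymp\epsilon_v$, Theorem 1.1 follows.

For Theorem 1.2, take $t_*=\lfloor n/2\rfloor$ and $g=T(\cdot,t_*;0,n)$. By (KPZ) and Lemma 2.1, $g$ is $Z_1$-tame with probability at least one-half, after a fixed increase of $Z_1$. Perform only the backward construction. If two of the resulting polymers met by time $t_*$, switching would give an optimal path from some $p_i$ through the wrong gate. ∎

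## 7. Polymer fluctuation: proving Theorem 1.3

We extract a polynomial tail bound from weak convergence and improve it using (Mom). A coarse-graining argument then gives a nearly sharp bound on tilted weights. This prevents polymers from bending.

### 7.1 Tails from weak convergence

In units $\ell$, let $\mathsf{Good}(K)$ be the event that, for all pairs of endpoints in $[-20K^2,20K^2]\times[0,2K]$,
$$T\le K^{1/2}-\frac{(\Delta x)^2}{\Delta t+2},\qquad\text{and}\qquad T\ge-K^{1/2}-\frac{(\Delta x)^2}{\Delta t}\ \text{ if }\Delta t\ge1.\tag{7.1}$$
By (I1) and (KPZ), $\limsup_\ell\mathbb P(\mathsf{Good}(K)^c)$ decays faster than any power of $K$. For the upper bound in (7.1), extend a path at each end by a polymer of unit duration and zero displacement. Only durations of at least one are then involved.

**Lemma 7.1.** *For every $L$ there is $C$ such that, for all $w,t,h>0$, the following holds with probability at least $1-C(1+w/h^2)(t/h^3)^L$. Every path in a given box of width $w$ and duration $t$ satisfies $W+|\Delta x|/h\le h$.*

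*Proof.* We may suppose that $t\ge1$ and that $h^3/t$ is large. Call a box of width $10h^2$ *bad* if it contains a path with $W>h$, or one with $|\Delta x|\ge h^2$ and $W>-2h$.

Apply (7.1) with a fixed large $K$ and $h=K\ell^{1/3}$. It shows that a box of duration $ch^3$ is bad with probability at most one-half. Such a box contains order $h^3/t$ independent boxes of duration $t$. Each of these is therefore bad with probability at most $Ct/h^3$.

Let $Y(w,t)$ be the maximum of $W+|\Delta x|^{1/2}$ over paths in a $w\times t$ box. This functional is subadditive under concatenation. Cut a path each time that it has moved by $h^2$. If no box is bad, the complete pieces contribute at most zero and the last contributes at most $2h$. Thus
$$\mathbb P(Y(w,t)>h)\le C(1+w/h^2)\,t/h^3.\tag{7.2}$$

Take $L\ge7$ and $M=(2L)^6$. For $r\ge1$ put
$$q_j(r)=\mathbb P\big(Y(r^4M^{2j/3},M^j)>rM^{j/3}\big).$$
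Divide the box into $M$ independent time strips. If $Y>h$, then either $L$ strips have $Y>h/(2M)$, or one has $Y>h/(2L)$. By (7.2),
$$q_j(r)\le C_Lr^{-L}+Mq_{j-1}(M^{1/6}r).$$
By (Mom), $q_0(r)\le C_Lr^{-L}$. Since $M^{1-L/6}<1$, iteration gives $\sup_jq_j(r)\le C'_Lr^{-L}$.

As $L$ is arbitrary, with the probability claimed every sub-box of width $20h^2$ has $Y\le h$. Now cut a path whenever it has moved by $4h^2$. Complete pieces have weight at most $-h$, so $W+|\Delta x|/(5h)\le2h$. Replace $h$ by $h/5$. ∎

### 7.2 Tilted weights

**Proposition 7.2.** *For $\varepsilon>0$ there is $\nu_0>0$ such that the variables*
$$X_\nu=|\nu|\sup_\gamma\big[W(\gamma)+2\nu\Delta x-(1+\varepsilon)\nu^2\Delta t\big],\qquad0<|\nu|\le\nu_0,$$
*have uniformly bounded moments of every order. The supremum is over paths of any duration that start in $[0,\nu^{-2}]\times\{0\}$.*

*Proof.* By symmetry take $\nu>0$, and use units $\nu^{-3}$, in which the slope is one. Tile the plane by cells of width $K^2$ and duration $K$. The *box* of a cell is its horizontal $2K^2$-neighbourhood. The cell is *good* if all paths in its box obey the upper bound in (7.1).

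Cut a path at the multiples of $K$, and whenever it has moved by $K^2$ since the previous cut. Pieces ended by the second rule are *crossings*. Assign each piece to the cell in which it starts. Give it the score $W+2\Delta x-\Delta t$, less $K^{1/2}+3$ if it is not a crossing. For large $K$, the bracket defining $X_\nu$ is at most $K$ plus the total score. By (7.1), each piece in a good cell scores at most $-1$.

For a cell $z$, let $m_z$ be the least positive integer $m$ with two properties. All paths in its box have $W\le m$, and all crossings there of duration at most $K/m$ have $W\le-5K^2$. Apply Lemma 7.1 with $h=m$, and then with $h=1/6$ to $O(m)$ boxes of duration $2K/m$. This gives $\mathbb P(m_z>m)\le C_Lm^{-L}$ for $m\ge K^2$, uniformly in $K$ and $\nu$.

At most $2m_z+1$ pieces in the cell have positive score, and each scores at most $m_z+4K^2$. Put $\Xi_z=20K^2m_z^2\mathbf 1\{z\text{ is not good}\}$. Then
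$$X_\nu\le K+\sup_{\mathcal A}\sum_{z\in\mathcal A}(\Xi_z-1).$$
Here $\mathcal A$ runs over finite connected sets containing the initial cell, cells within distance two being adjacent. The field $\Xi$ has a bounded range of dependence, and all its moments are bounded uniformly in $\nu$. Taking $K$ large and then $\nu_0$ small makes $\mathbb E\,\Xi_z^{10}\le p$, for any prescribed $p$.

We finish with the lattice animal argument of [CGGK]. Let $|\mathcal A|=s$ be large. Outside an event negligible in $s$, no cell within reach has $\Xi_z>s^{1/10}$. For $1\le2^i\le s^{1/10}$, put $p_i=p2^{-10i}$, which bounds $\mathbb P(\Xi_z\ge2^i)$.

The set $\mathcal A$ is covered by a connected union of at most $Cs\sqrt{p_i}$ squares of side $\lceil p_i^{-1/2}\rceil$. There are at most $e^{Cs\sqrt{p_i}}$ such unions. Split the cells into boundedly many independent classes and apply the exponential Markov inequality. Except with probability $e^{-s\sqrt{p_i}}\le e^{-\sqrt{ps}}$, every such union contains at most $C's\sqrt{p_i}$ cells with $\Xi_z\ge2^i$.

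Summing over $i$ gives $\sum_{\mathcal A}\Xi_z\le s$ for small $p$, outside a negligible event. If the supremum exceeds $r$, this inequality fails for some $s\ge\lfloor r\rfloor$, after enlarging $\mathcal A$ if necessary. ∎

*Proof of Lemma 2.1.* Take $\varepsilon=1$ and $\nu=\pm\ell^{-1/3}$. For $x\in[i,i+1]$, we obtain $\mathcal L_\ell(x,0;y,1)+2|x-y|\le2+X^{(i)}$ for all $y$, where the $X^{(i)}$ have bounded second moments. Take a union bound over $i$. ∎

### 7.3 Polymers do not bend

**Lemma 7.3.** *For $\varepsilon\in(0,\frac12)$ there is $\nu_0>0$ such that the following holds for $0<\nu\le\nu_0$ and every $L$, with probability at least $1-C_L(\nu^3t)^{-L}$. Every polymer $\gamma$ on $[0,t]$ with $\gamma(0)\le0$ and $\gamma(t)\le\nu t$ satisfies $\gamma(s)\le\nu s+\varepsilon\nu t$ for all $s$.*

*Proof.* Use units $\nu^{-3}$, suppose that $t$ is large, and fix $\delta\ll\varepsilon^2$. We first construct a comparison path.

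Divide $[0,t]$ into intervals of equal length $K'\in[K,2K]$. Place nodes at $(jK'+i\delta K,\,jK')$ for $i+j$ even. Declare the bond from $(i,j)$ to $(i\pm1,j+1)$ open if some path between these nodes stays within horizontal distance $5K$ of its start and has weight at least $-(1+3\delta)K'$.

For large $K$, a translate of $\mathsf{Good}(K)$ makes the bond open. The polymer has the required weight, and the upper bound in (7.1), applied on both sides of an exit point, confines it. The range of dependence of the bonds is determined by $\delta$.

So, for large $K$ and small $\nu_0$, the bonds dominate oriented percolation of density close to one [LSS]. By the contour bound [Dur], with probability $1-Ce^{-ct}$ there is a path $\beta$ on $[0,t]$ with
$$s<\beta(s)<s+\delta t\ \text{ for all }s,\qquad W(\beta)\ge-(1+3\delta)t.$$

Suppose that $\gamma(s)=s+z$ with $z>\varepsilon t$. Then $\gamma$ meets $\beta$ before and after time $s$. Substituting this stretch of $\gamma$ into $\beta$ does not lower its weight.

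Apply Proposition 7.2, with error $\delta$, to the two parts of the new path. Use slope $1+\varepsilon$ before time $s$. After it, use slope $1-\varepsilon$ and reverse time. There are $O(t)$ cells in which the endpoints of $\beta$ can lie. So outside a negligible event the weight is at most
$$-t+\varepsilon^2t-4\varepsilon z+O(\delta)t\le-\big(1+3\varepsilon^2-O(\delta)\big)t.$$
This is a contradiction. ∎

*Proof of Theorem 1.3.* Take $\varepsilon=1/160$ in Lemma 7.3, and consider only the slopes $\nu=\nu_0(1.1)^{-i}$, $i\ge0$. Let $D$ be a large integer. For a polymer $\gamma$ as in the theorem, put
$$r_j=2^j\min\big(|\gamma(8^j)|8^{-j},\nu_0\big).$$
Paths have bounded speed, so $|\gamma(8^j)|\le Cr_j4^j$.

For $j<J$, let $s_j=8^{j-D}$ if $j-D\ge j_1$, and $s_j=0$ otherwise. Apply Lemma 7.3 on $[s_j,8^{j+1}]$ with its origin moved to $(\varepsilon\nu8^{j+1},s_j)$, and also apply its mirror image. Let $Z_j$ be the infimum of those $z\ge C_1$ such that both conclusions hold for all our slopes with $2^j\nu\ge z$. The $Z_j$ have uniformly bounded moments. Those whose indices differ by more than $D$ depend on disjoint strips.

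For any of these slopes, the bounds $|\gamma(s_j)|\le\varepsilon\nu8^{j+1}$ and $|\gamma(8^{j+1})|\le\nu8^{j+1}$ imply $|\gamma(8^j)|\le1.1\,\nu8^j$. Choose the least slope exceeding
$$2^{-j}\max\big(\tfrac12r_{j+1},\,C4^{-D}r_{j-D},\,Z_j\big).$$
If there is none, use $r_j\le2^j\nu_0$ instead. When $s_j=0$, omit the middle term; a large $C_1$ then covers the initial window. For large $D$ we obtain
$$r_j\le\max\big(\tfrac34r_{j+1},\,\tfrac34r_{j-D},\,2Z_j\big).$$

Lemma 7.3 on $[0,n]$ likewise gives $r_J\le2Z_J$, for a variable $Z_J$ with bounded moments. Iterating,
$$r_j\le2\max_i(3/4)^{|i-j|/D}Z_i$$
for all the polymers at once. Hence
$$\mathcal N\le C\sum_{i=j_1}^J(1+\log Z_i)\mathbf 1\{Z_i>R/C\}.$$
Every fixed exponential moment of a summand tends to one as $R\to\infty$, uniformly in $i$. Apply Hölder's inequality to $Z_J$ and the $D+1$ residue classes of the other indices. Independence within each class gives the theorem. ∎

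## Appendix A. Reaching windows of bounded size

Let $p_i=(8i-4k-4,0)$ in lattice coordinates, for $1\le i\le k$. These may be shifted by one step to suit parity.

**Lemma A.1.** *Fix $Z$. For large $w_0$ there are $t_0$ and $c>0$ such that the following hold for $w\in[w_0,2w_0]$. Measure distance at time $t_0$ in units $w$, and weight in units $w^{1/2}$.*

1. *Given a $Z$-tame $g$, with probability at least $c$, every maximizer of $T(p_i;\cdot,t_0)+g$ lies in $I_i$, for each $i$.*
2. *With probability at least $c$, the following holds for every $Z$-tame $f$. All maximizers of $T(p_j;\cdot,t_0)+f$ lie in $I$. If $f$ has type $i$, the maximum is strictly largest when $j=i$.*

*Proof.* By (KPZ), the support of $\omega$ contains two points $\alpha<\beta$. We prescribe each of the finitely many relevant variables to be near $\beta$ (*open*) or near $\alpha$ (*closed*). The tolerance is chosen to affect each path weight by less than $(\beta-\alpha)/10$. Every such prescription has probability at least some $c>0$. The *cost* of a path is its number of closed vertices.

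Draw $k$ paths, called corridors, from the $p_i$, always at least eight apart. They spread out until corridor $i$ reaches the centre of $I_i$. They then zigzag in place for three periods of length $w_0$. Open the corridors and close everything else. Finally, close $m_j=O(w_0^{1/2})$ vertices of corridor $j$ in the middle period.

A path ending at $y\notin I$ costs at least $c'(1+|y|)w_0$, while its terminal reward is at most $C(1+|y|)w_0^{1/2}$. So it is not optimal. Nor is a path ending in $I$ whose cost is of order $w_0$. An optimal path ending in $I_j$ therefore touches corridor $j$, and no other, in each of the three periods.

Such a path pays at least $m_j$ in the middle period. It pays at least three more if it began on another corridor. Let $V_j$ be the best value, in units of cost, from $p_j$ to $I_j$. Following corridor $j$ until the last period shows that $V_j=V_j^0-m_j$. Here $V_j^0$ does not depend on the $m_i$, and lies between the extreme terminal rewards on $I_j$. An optimal path from another starting point to $I_j$ has value at most $V_j-3$.

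For part 1, choose the $m_j$ so that the $V_j$ are within one of each other. For part 2, choose $m_j$ to correspond to $10j$ units of scaled weight. If $f$ has type $i$, then $V_i$ exceeds every other $V_j$ by order $w_0^{1/2}$. The value from $p_j$, for $j\ne i$, is at most $\max(V_j,V_i-3)$. ∎
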